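\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{de}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sharp bounds for arithmetic sums of thick sets in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N(d,c)$ be the least $n$ such that the arithmetic sum of any $n$ non-singleton compact sets in $\R^d$ of thickness at least $c$ has non-empty interior. Feng and Wu proved that $N(d,c)=O(c^{-3})$, and Kominers proved that $N(d,c)=O(\sqrt d\,c^{-2})$. We show that the optimal dimension-free bound has order $c^{-2}\log(1/c)$. We also show that $N(d,c)=O(d/c)$, which is optimal in both variables when $c\le 2^{-d}$. More generally, $N(d,c)$ has order
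$c^{-1}\min\{d,\ \sqrt{d\log(1/c)},\ c^{-1}\log(1/c)\}$
whenever $d\le c^{-2+\epsilon}$ for a fixed $\epsilon>0$, or $d\ge c^{-2}\log_2(1/c)$.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Given sets $E_1,\ldots,E_n\subset\R^d$, we denote their arithmetic sum by
$$
\bigoplus_{i=1}^nE_i=E_1+\cdots+E_n=\{x_1+\cdots+x_n:\ x_i\in E_i\},
$$
and we write $\oplus_nE$ when all the summands equal $E$. A sum of sets of zero Lebesgue measure may contain a ball, provided that the summands are numerous enough and are not too flat at any location or scale. This paper is concerned with how many summands are needed.

On the line, the problem is governed by the Newhouse thickness $\tau_N$. Newhouse \cite{Newhouse} treated two summands, and Astels \cite{Astels} proved that a sum of Cantor sets $E_i$ contains an interval if $\sum_i\tau_N(E_i)/(1+\tau_N(E_i))\ge1$. Thus about $1/c$ Cantor sets of small thickness $c$ are enough. For general $d$, Feng and Wu \cite{FW} introduced the following notion. Here $B(x,r)$ is the closed Euclidean ball, and $\conv$ denotes the convex hull.

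\begin{de}[\cite{FW}]\label{de-thick}
The thickness $\tau(E)$ of a non-empty compact set $E\subset\R^d$ is the largest $c\in[0,1]$ for which $\conv(E\cap B(x,r))$ contains a closed ball of radius $cr$ whenever $x\in E$ and $0<r\le\diam(E)$.
\end{de}

Singletons satisfy this condition vacuously and have to be excluded. All other sets have thickness at most $1/2$. For $d\ge1$ and $0<c\le1/2$, let $N(d,c)$ be the least positive integer $n$ such that $\bigoplus_{i=1}^nE_i$ has non-empty interior for all compact sets $E_1,\ldots,E_n\subset\R^d$ of positive diameter with $\tau(E_i)\ge c$. Every larger $n$ then has the same property.

Feng and Wu \cite[Theorem 1.2]{FW} proved that any $n>2^{11}c^{-3}+1$ suffices, regardless of the dimension. Recently Kominers \cite{Kominers} used the Shapley--Folkman theorem to show that it also suffices to have
\begin{equation}\label{e-Kom}
n>\sqrt d\,(\sqrt{1+c}+1)^2c^{-2}.
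\end{equation}
He asked whether the quadratic dependence on $c^{-1}$ is optimal, and whether it can be kept while the factor $\sqrt d$ is removed. To our knowledge, these two bounds are the best available. We shall see that the answer to both questions is negative.

Our first result is an explicit upper bound.

\begin{thm}\label{thm-upper}
For all $d\ge1$ and $0<c\le1/2$,
$$
N(d,c)\le\Big\lceil \frac4c\,\min\Big\{\sqrt d,\ \frac4c\Big\}\Big\rceil\cdot\Big\lceil\log_2\frac4c\Big\rceil .
$$
\end{thm}

The logarithm in this bound cannot be removed. To state the lower bound, we write throughout the paper
$$
L=\log_2(1/c),\qquad \Psi(d,c)=\frac1c\,\min\Big\{d,\ \sqrt{dL},\ \frac Lc\Big\}.
$$

\begin{thm}\label{thm-lower}
For all $d\ge1$ and $0<c\le1/2$, we have $N(d,c)>10^{-6}\,\Psi(d,c)$.
\end{thm}

In the examples that prove Theorem \ref{thm-lower}, all the summands are equal to one self-similar set, or to its product with a ball. Our third result matches this lower bound in low and intermediate dimensions.

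\begin{thm}\label{thm-sharp}
For each $\epsilon\in(0,1]$ there is a constant $C_\epsilon$ such that $N(d,c)\le C_\epsilon\Psi(d,c)$ whenever $0<c\le1/2$ and $d\le c^{-2+\epsilon}$.
\end{thm}

We write $X\lesssim Y$ if $X\le CY$ for an absolute constant $C$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. The three theorems have the following consequences.

\begin{cor}\label{cor-main}
Let $0<c\le1/2$.
\begin{itemize}
\item[(i)] $\sup_dN(d,c)\asymp c^{-2}\log(1/c)$, and $N(d,c)$ has this order for all $d\ge c^{-2}L$.
\item[(ii)] $N(d,c)\lesssim d/c$ for all $d$, and $N(d,c)\asymp d/c$ if $c\le2^{-d}$.
\item[(iii)] $\Psi(d,c)\lesssim N(d,c)\lesssim\sqrt L\,\Psi(d,c)$ for all $d$.
\end{itemize}
\end{cor}

Up to an absolute constant, part (i) is the optimal form of the theorem of Feng and Wu. Part (ii) shows that the one-dimensional rate $1/c$ persists in every fixed dimension. We do not determine the order of $N(d,c)$ when $d$ lies between $c^{-2+o(1)}$ and $c^{-2}L$. There our bounds differ by a factor of at most $O(\sqrt L)$.

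Both \cite{FW} and \cite{Kominers} replace small pieces of the summands by their convex hulls, and absorb the resulting error into a ball supplied by the next scale. We keep this idea. In those papers all the summands are refined at every step, and the ratio of consecutive scales has to be of order $c$, because the ball in Definition \ref{de-thick} need not be centred near $x$. Here we divide the summands into groups that are refined in turn. Together with the Shapley--Folkman estimate used by Kominers, this gives Theorem \ref{thm-upper}. Theorem \ref{thm-sharp} requires, in addition, control of the directions in which the errors occur.

Section \ref{S2} lists the results that we quote, and Section \ref{S3} contains three elementary lemmas. Theorems \ref{thm-upper}, \ref{thm-lower} and \ref{thm-sharp} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}, respectively. Corollary \ref{cor-main} is deduced at the end of Section \ref{S6}. Section \ref{S7} contains a remark on self-similar sets and two questions.

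\section{Preliminaries on convex hulls and random matrices}\label{S2}

We use $|x|$ for the Euclidean norm, $\#I$ for the cardinality of $I$, and $\log$ for the natural logarithm. For symmetric matrices, $P\preceq Q$ means that $Q-P$ is positive semi-definite. If $Q$ is positive definite, we put $\|x\|_Q=(x^\top Q^{-1}x)^{1/2}$, and we let $\gamma_Q$ be the centred Gaussian measure with covariance matrix $Q$. Note that $\|x\|_Q^2\le\theta$ if and only if $xx^\top\preceq\theta Q$. We freely use the identity $\conv(\bigoplus_iA_i)=\bigoplus_i\conv(A_i)$.

The first quoted result is the Shapley--Folkman--Starr theorem \cite{Starr}. A proof of the following form is also given in \cite[Section 2.3]{Kominers}.

\begin{thm}\label{thm-SF}
Let $A_1,\ldots,A_p\subset\R^d$ be non-empty compact sets, each contained in a ball of radius $\rho$. Then
$$
\bigoplus_{i=1}^p\conv(A_i)\subset\bigoplus_{i=1}^pA_i+B\big(0,\rho\sqrt{\min\{p,d\}}\big).
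$$
\end{thm}

The other two results are needed only for Theorem \ref{thm-sharp}. One is Banaszczyk's vector balancing theorem \cite{Banaszczyk}; see also \cite[Theorem 1.1]{BDGL}. It is usually stated for $Q={\rm Id}$, and the general case follows by applying $Q^{-1/2}$.

\begin{thm}\label{thm-Ban}
Let $Q$ be positive definite, and let $K\subset\R^d$ be a compact convex set with $\gamma_Q(K)\ge1/2$. If $\|v_i\|_Q\le1$ for $1\le i\le p$, then there are signs $\varepsilon_i\in\{-1,1\}$ with $\sum_i\varepsilon_iv_i\in5K$.
\end{thm}

The last is the matrix Chernoff inequality. The form below is \cite[Theorem 1.1]{Tropp} with $\delta=1/2$, applied to the matrices $P^{-1/2}X_iP^{-1/2}$.

\begin{thm}\label{thm-Tropp}
Let $P$ be a positive definite $d\times d$ matrix, and let $\alpha,\theta>0$. Let $(X_i)$ be finitely many independent random symmetric matrices with $0\preceq X_i\preceq\theta P$ and $\sum_i\mathbb EX_i=\alpha P$. Then $\sum_iX_i\succeq\alpha P/2$ with probability at least $1-d\exp(-\alpha/(8\theta))$.
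\end{thm}

\section{Some elementary lemmas}\label{S3}

Both upper bounds are obtained by showing that the sum of one group of summands has the following property.

\begin{de}
Let $R,\beta>0$. A non-empty compact set $S\subset\R^d$ is called $(R,\beta)$-filling if there is $r_*>0$ such that, for every $s\in S$ and $0<r\le r_*$, some $y\in B(s,\beta r)$ satisfies
$$
B(y,Rr)\subset S+B(0,r).
$$
\end{de}

In our applications $\beta$ is much larger than $R$. The next lemma shows that this can be overcome by using several such sets in rotation.

\begin{lem}\label{lem-chain}
Let $S_0,\ldots,S_{q-1}\subset\R^d$ be $(R,\beta)$-filling. Suppose that
\begin{equation}\label{e-chain}
1+\beta\lambda^q\le R\lambda\quad\text{for some }\lambda\in(0,1).
\end{equation}
Then $S_0+\cdots+S_{q-1}$ has non-empty interior.
\end{lem}

\begin{proof}
Take $r_*$ valid for all $q$ sets, and put $r_k=\lambda^kr_*$. Extend the sequence of sets periodically by $S_{k+q}=S_k$. Call $y\in\R^d$ a \emph{$k$-centre} if
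$$
\dist(y,S_k)\le\beta r_k\quad\text{and}\quad B(y,Rr_k)\subset S_k+B(0,r_k).
$$
Choose a $k$-centre $y_k$ for each $0\le k<q$, and let $z\in B(y_0+\cdots+y_{q-1},Rr_0)$. We shall choose $k$-centres $y_k$ for $k\ge q$ so that the vectors
$$
w_k:=z-(y_k+\cdots+y_{k+q-1})
$$
satisfy $|w_k|\le Rr_k$ for all $k\ge0$.

This inequality holds for $k=0$. Suppose that $y_0,\ldots,y_{k+q-1}$ have been chosen and that $|w_k|\le Rr_k$. Since $y_k$ is a $k$-centre, there is $s\in S_k$ with $|y_k+w_k-s|\le r_k$. Since $S_k=S_{k+q}$, there is a $(k+q)$-centre $y_{k+q}\in B(s,\beta r_{k+q})$. Then \eqref{e-chain} gives
$$
|w_{k+1}|=|y_k+w_k-y_{k+q}|\le(1+\beta\lambda^q)r_k\le Rr_{k+1},
$$
which completes the induction.

For every $k$, the sets $S_k,\ldots,S_{k+q-1}$ are a permutation of $S_0,\ldots,S_{q-1}$. Hence $z$ is within distance $(R+q\beta)r_k$ of the compact set $S_0+\cdots+S_{q-1}$. Letting $k\to\infty$, we see that $z$ belongs to this set.
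\end{proof}

The next lemma is a version, for symmetric bodies, of a result of Bansal, Dadush, Garg and Lovett \cite[Section 1.2]{BDGL}. We include the proof, which is the halving argument of \cite{LSV}.

\begin{lem}\label{lem-round}
Let $Q$ be positive definite, and let $K=-K$ be a compact convex set with $\gamma_Q(K)\ge1/2$. Let $A_1,\ldots,A_p$ be non-empty compact subsets of $\{a:\|a\|_Q\le1\}$. Then
$$
\bigoplus_{i=1}^p\conv(A_i)\subset\bigoplus_{i=1}^pA_i+10K.
$$
\end{lem}

\begin{proof}
Put $A_i^{(j)}=2^{-j}(\oplus_{2^j}A_i)$ for $j\ge0$. Let $j\ge1$ and $y_i\in A_i^{(j)}$, and write
$$
y_i=2^{-j}\sum_{t=1}^{2^{j-1}}(a_{it}+b_{it}),\qquad a_{it},b_{it}\in A_i.
$$
By Theorem \ref{thm-Ban}, there are signs with $\sum_{i,t}\varepsilon_{it}(a_{it}-b_{it})\in10K$. The point $y_i-2^{-j}\sum_t\varepsilon_{it}(a_{it}-b_{it})$ lies in $A_i^{(j-1)}$. Therefore
$$
\bigoplus_iA_i^{(j)}\subset\bigoplus_iA_i^{(j-1)}+10\cdot2^{-j}K .
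$$
Iterating, we get $\bigoplus_iA_i^{(j)}\subset\bigoplus_iA_i+10K$ for all $j$. The right-hand side is closed, and the sets $A_i^{(j)}$ increase to a dense subset of $\conv(A_i)$. The lemma follows.
\end{proof}

\begin{lem}\label{lem-rank}
Let $\rho>0$, let $P$ be positive definite, and let $M$ be positive semi-definite. Suppose that $P-M$ has at most $m$ positive eigenvalues, counted with multiplicity. Then there is an orthogonal projection $\Pi$ of rank at most $m$ such that $Q:=2M+2\rho^2\Pi$ is positive definite, and
$$
\|a\|_Q\le1\quad\text{whenever }\ \|a\|_P\le1\ \text{ and }\ |a|\le\rho .
$$
\end{lem}

\begin{proof}
Let $T=(P^{-1}+\rho^{-2}{\rm Id})^{-1}$. Then $T-M\preceq P-M$ and $T-M\preceq\rho^2{\rm Id}$. By the min-max principle, $T-M$ has at most $m$ positive eigenvalues, and none of them exceeds $\rho^2$. Let $\Pi$ be the orthogonal projection onto the span of the corresponding eigenvectors. Then $T-M\preceq\rho^2\Pi$, that is, $Q\succeq2T$. Hence $Q$ is positive definite, and
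$$
2\|a\|_Q^2\le\|a\|_T^2=\|a\|_P^2+\rho^{-2}|a|^2 .
$$
This proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm-upper}}\label{S4}

We first prove a statement with free parameters.

\begin{prop}\label{prop-param}
Let $p,q$ be positive integers and let $\lambda\in(0,1)$. If
\begin{equation}\label{e-param}
\frac{\sqrt{\min\{p,d\}}}{p}\le c\lambda-(1-c)\lambda^q,
\end{equation}
then $N(d,c)\le pq$.
\end{prop}

\begin{proof}
Put $h=\sqrt{\min\{p,d\}}$. Let $S=E_1+\cdots+E_p$, where the $E_i$ are compact sets of positive diameter and thickness at least $c$. Let $s=\sum_ix_i$ with $x_i\in E_i$, and let $0<r\le\min_i\diam(E_i)$.

The convex hull of $A_i=E_i\cap B(x_i,r/h)$ contains a ball $B(y_i,cr/h)$. This ball lies in $B(x_i,r/h)$, so $|y_i-x_i|\le(1-c)r/h$. With $y=\sum_iy_i$, Theorem \ref{thm-SF} gives
$$
B(y,pcr/h)\subset\bigoplus_{i=1}^p\conv(A_i)\subset S+B(0,r).
$$
Thus $S$ is $(R,\beta)$-filling with $R=pc/h$ and $\beta=p(1-c)/h$. For these values, \eqref{e-chain} is the same as \eqref{e-param}. Given $pq$ summands, we divide them into $q$ groups of size $p$ and apply Lemma \ref{lem-chain} to the sums of the groups.
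\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-upper}]
Take $\lambda=1/2$ and $q=\lceil\log_2(4/c)\rceil$. The right-hand side of \eqref{e-param} is then at least $c/4$. The left-hand side equals $\min\{p^{-1/2},\sqrt d/p\}$, which is at most $c/4$ as soon as $p\ge\min\{16c^{-2},4\sqrt d\,c^{-1}\}$.
\end{proof}

\begin{rem}
Proposition \ref{prop-param} improves both earlier thresholds for every $d$ and $c$. The bound in Theorem \ref{thm-upper} never exceeds $34c^{-3}$. The choice $q=3$ and $\lambda^2=c/(3-3c)$ gives
$$
N(d,c)\le3\Big\lceil\tfrac32\sqrt{3d(1-c)}\;c^{-3/2}\Big\rceil<4\sqrt d\,c^{-2}+3 .
$$
This is below the threshold in \eqref{e-Kom}, since $(\sqrt{1+c}+1)^2\ge4+3c/2$ and $c\le1/2$.
\end{rem}

\section{Proof of Theorem \ref{thm-lower}}\label{S5}

The example is modelled on a lattice thickened by a small convex body $A$. The coordinates are divided into $b$ blocks, and the lattice has a different spacing in each block. At a given scale, the lattice provides thickness in the finely spaced blocks, and $A$ provides it in the others. We take $A$ to be the convex hull of $b$ balls, one in each block. The numbers of summands needed to close the gaps in the individual blocks then add up.

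Fix $0<\eta\le1/2$ and positive integers $b,m$ with
\begin{equation}\label{e-bm}
2^b\le\eta^{-1},\qquad m\le\eta^{-2}.
\end{equation}
Write the points of $\R^{bm}$ as $x=(x^{(1)},\ldots,x^{(b)})$ with $x^{(j)}\in\R^m$, and define
$$
\Gamma=\prod_{j=1}^b(2^j\Z^m),\qquad \|x\|_*=\sum_{j=1}^b2^{-j}|x^{(j)}|,\qquad A=\{x:\|x\|_*\le\eta\}.
$$
Since $\|x\|_*\le|x|\le2^b\|x\|_*$, we have
\begin{equation}\label{e-A}
B(0,\eta)\subset A\subset B(0,1).
\end{equation}

\begin{lem}\label{lem-lattice}
For every integer $k\ge0$,
$$
B(0,\eta2^k)\subset\conv\big(\Gamma\cap B(0,3\cdot2^k)\big)+A .
$$
\end{lem}

\begin{proof}
Let $|x|\le\eta2^k$. Write $x=u+u'$, where $u$ is supported on the blocks $j\le k$ and $u'$ on the blocks $j>k$. Then $\|u'\|_*\le\sum_{j>k}2^{-j}|x|\le\eta$, so $u'\in A$. It remains to show that $u\in\conv(\Gamma\cap B(0,3\cdot2^k))$. We may assume that $k\ge1$ and, by symmetry, that the coordinates of $u$ are non-negative.

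Let $t$ run over the coordinates in the blocks $j\le k$, and put $s_t=2^j$ if $t$ is in block $j$. Then $s_t\le2^k$ and $\sum_ts_t^2\le4m\cdot4^k$. Write $u_t=s_t(n_t+f_t)$, where $n_t\ge0$ is an integer and $0\le f_t<1$. By the Cauchy--Schwarz inequality and \eqref{e-bm},
$$
\sum_ts_t^2f_t\le\sum_ts_tu_t\le2\sqrt m\,2^k\cdot\eta2^k\le2\cdot4^k .
$$
So $(f_t)$ lies in the polytope defined by $0\le g_t\le1$ and $\sum_ts_t^2g_t\le2\cdot4^k$. A vertex of this polytope has at most one coordinate outside $\{0,1\}$. Rounding that coordinate up and down, we see that $(f_t)$ is a convex combination of $0$--$1$ vectors $(e_t)$ with $\sum_ts_t^2e_t\le3\cdot4^k$. Hence $u$ is a convex combination of the corresponding points $(s_t(n_t+e_t))_t$ of $\Gamma$. Each of these has norm at most $|u|+\sqrt3\cdot2^k\le3\cdot2^k$.
\end{proof}

\begin{prop}\label{prop-example}
There is a self-similar set $E\subset\R^{bm}$ of positive diameter such that $\tau(E)\ge\eta/80$, and $\oplus_nE$ has empty interior for every positive integer $n<b\sqrt m/(4\eta)$.
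\end{prop}

\begin{proof}
Choose $k_0\ge1$ with $2^{k_0-1}\eta\ge b\sqrt m$, and define
$$
Y_k=\begin{cases}\Gamma\cap B(0,3\cdot2^k)&\text{if }0\le k<k_0,\\ \Gamma\cap2^kA&\text{if }k\ge k_0.\end{cases}
$$
In both cases $0\in Y_k\subset B(0,3\cdot2^k)$. Every point $x$ lies in a rectangular cell of $\Gamma$, and the vertices $v$ of this cell satisfy $\|v-x\|_*\le b\sqrt m$. Therefore
\begin{equation}\label{e-Yk}
\conv(Y_k)\supset2^{k-1}A\qquad(k\ge k_0).
\end{equation}
Take an integer $J>k_0$ so large that $3\cdot2^{k_0}+\eta2^J\le2\eta(2^J-1)$, and set
$$
\mathcal D=Y_0+\cdots+Y_{J-1}\subset\Gamma\cap2(2^J-1)A .
$$
Let $E$ be the attractor of the similitudes $x\mapsto2^{-J}(x+v)$, $v\in\mathcal D$. That is, $E$ is the non-empty compact set with $2^JE=\mathcal D+E$. Each of these maps sends $2A$ into itself, so $E\subset2A\subset B(0,2)$. Since $0\in\mathcal D$, we have $0\in E$, and thus $2^{-J}Y_{J-1}\subset E$. By \eqref{e-Yk},
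\begin{equation}\label{e-convE}
\conv(E)\supset A/4 .
\end{equation}
Moreover, for every integer $t\ge1$,
\begin{equation}\label{e-iterate}
2^{tJ}E=2^{(t-1)J}\mathcal D+\cdots+2^J\mathcal D+\mathcal D+E .
\end{equation}

We first estimate the thickness. For every $k\ge0$,
\begin{equation}\label{e-piece}
B(0,\eta2^k/4)\subset\conv(Y_k+E)\subset B(0,5\cdot2^k).
\end{equation}
The second inclusion is clear. For $k<k_0$, the first follows from Lemma \ref{lem-lattice} and \eqref{e-convE}, since $\conv(Y_k)+A/4\supset(\conv(Y_k)+A)/4$. For $k\ge k_0$, it follows from \eqref{e-Yk} and \eqref{e-A}.

Let $x\in E$ and $0<r\le\diam(E)$. Choose $s\in\Z$ with $10\cdot2^s\le r<20\cdot2^s$. As $r\le4$, we have $s<0$, so $s=k-tJ$ with $t\ge1$ and $0\le k<J$. By \eqref{e-iterate}, $E$ is a union of translates of $2^{-tJ}(Y_k+E)$. Take one that contains $x$. By \eqref{e-piece}, it lies in $B(x,r)$, and its convex hull contains a ball of radius $\eta2^s/4\ge\eta r/80$. Hence $\tau(E)\ge\eta/80$.

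Now let $n<b\sqrt m/(4\eta)$. By \eqref{e-iterate} we have $2^{tJ}E\subset\Gamma+2A$, and so
$$
\oplus_nE\subset2^{-tJ}(\Gamma+2nA)\qquad(t\ge1).
$$
Let $w$ be the point whose coordinates in block $j$ all equal $2^{j-1}$. For every $v\in\Gamma$ we have $\|w-v\|_*\ge b\sqrt m/2>2n\eta$. Thus $\Gamma+w$ is disjoint from $\Gamma+2nA$. It follows that $\oplus_nE$ misses the dense set $\bigcup_{t\ge1}2^{-tJ}(\Gamma+w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lower}]
If $c>1/240$, then $\Psi(d,c)\le Lc^{-2}<10^6$ and there is nothing to prove. Let $c\le1/240$, and put
$$
\eta=120c,\qquad b=\min\{d,\lfloor\log_2(1/\eta)\rfloor\},\qquad m=\min\{\lfloor d/b\rfloor,\lfloor\eta^{-2}\rfloor\}.
$$
Then \eqref{e-bm} holds and $bm\le d$. Let $E$ be given by Proposition \ref{prop-example}.

If $bm=d$, put $F=E$. Otherwise put $F=E\times B'$, where $B'\subset\R^{d-bm}$ is a closed ball with the same diameter as $E$. A ball has thickness $1/2$, and $B((x,x'),r)$ contains $B(x,r/\sqrt2)\times B(x',r/\sqrt2)$. So in both cases $\tau(F)\ge\eta/(80\sqrt2)\ge c$. Since $\oplus_nF$ has empty interior whenever $\oplus_nE$ does,
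$$
N(d,c)\ge\frac{b\sqrt m}{480c}.
$$
If $b=d$, then $b\sqrt m=d$. Otherwise $b\ge\max\{1,L-8\}\ge L/9$, and
$$
b\sqrt m\ge\frac1{\sqrt2}\min\Big\{\sqrt{bd},\ \frac b\eta\Big\}\ge\frac1{1080\sqrt2}\min\Big\{\sqrt{dL},\ \frac Lc\Big\}.
$$
As $480\cdot1080\sqrt2<10^6$, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm-sharp}}\label{S6}

We begin by outlining the argument. In Section \ref{S4}, each of about $L$ consecutive scales used about $\sqrt d/c$ summands to absorb an arbitrary error. However, errors occur only in directions in which the summands extend. If the summands have a comparable extent in those directions at the next smaller scale, then a short sum of segments absorbs the error. Thickness is needed only for the remaining directions. If there are $m_k$ of them at the $k$-th scale, they cost about $\sqrt{m_k}/c$ summands. A determinant estimate will show that $\sum_km_k=O_\epsilon(d)$ over a range of $O(L)$ scales. The total cost is then $O_\epsilon(c^{-1}\min\{d,\sqrt{dL}\})$.

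For a positive integer $n$, set
\begin{equation}\label{e-def}
\ell=\Big\lceil2\log_2\frac{2n}c\Big\rceil,\qquad\theta=\frac{4d\ell^2}n,\qquad\Lambda=\frac n{2^{17}d\ell^4}.
\end{equation}

\begin{prop}\label{prop-fill}
Suppose that
\begin{equation}\label{e-hyp}
\Lambda\ge2\quad\text{and}\quad n\ge2^8c^{-1}\min\{D,\sqrt{\ell D}\},\quad\text{where }D=\frac{4d\ell}{\log\Lambda}.
\end{equation}
Let $E_1,\ldots,E_n\subset\R^d$ be compact sets of positive diameter and thickness at least $c$. Then $\bigoplus_{i=1}^nE_i$ is $(c2^\ell/n,\,2^\ell)$-filling.
\end{prop}

We keep the hypotheses of the proposition until its proof is complete. They imply that $n\ge\max\{4,d,\Lambda\}$. Also, by \eqref{e-def},
\begin{equation}\label{e-ell}
2^\ell\ge4n^2c^{-2}.
\end{equation}
Fix $x_i\in E_i$ and $0<r\le n2^{-\ell}\min_i\diam(E_i)$, and define
$$
A_{i,k}=\Big(\frac nr(E_i-x_i)\Big)\cap B(0,2^k),\qquad1\le i\le n,\quad0\le k\le\ell .
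$$
These compact sets contain $0$ and increase with $k$. By Definition \ref{de-thick}, $\conv(A_{i,k})$ contains a ball of radius $c2^k$. For a non-empty set $I\subset\{1,\ldots,n\}$, put
$$
\mathcal M_k(I)=\bigoplus_{i\in I}\conv\{aa^\top:\ a\in A_{i,k}\}.
$$
This is a compact convex set of positive semi-definite matrices, and it increases with both $k$ and $I$. It contains a positive definite matrix, because each $A_{i,k}$ spans $\R^d$.

The next lemma attaches to each scale an ellipsoid that describes the extent of the summands. We use a matrix of maximal determinant, as in the theory of optimal design \cite{KW}. We also discard exceptional summands, in the spirit of the outlier removal of Dunagan and Vempala \cite{DV}.

\begin{lem}\label{lem-ellipsoid}
There are a set $I\subset\{1,\ldots,n\}$ with $\#I\ge n/2$ and positive definite matrices $P_k\in\mathcal M_k(I)$, $0\le k\le\ell$, with the following properties.
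\begin{itemize}
\item[(i)] $\|a\|_{P_k}^2\le\theta$ for all $i\in I$, $0\le k\le\ell$ and $a\in A_{i,k}$.
\item[(ii)] If $m_k$ is the number of positive eigenvalues of $P_{k+1}-\Lambda P_k$, counted with multiplicity, then $\sum_{k=0}^{\ell-1}m_k\le D$.
\end{itemize}
\end{lem}

\begin{proof}
For each non-empty $I$, let $P_k(I)$ maximize the determinant on $\mathcal M_k(I)$, and put $f_k(I)=\log\det P_k(I)$. Then $f_k$ is non-decreasing in $I$. Differentiating $\log\det$ along a segment that starts at $P_k(I)$ gives
\begin{equation}\label{e-first}
\tr\big(P_k(I)^{-1}P'\big)\le d\qquad\text{for all }P'\in\mathcal M_k(I).
\end{equation}
We claim that
\begin{equation}\label{e-range}
d\log(c^24^k/d)\le f_k(I)\le d\log(n4^k/d).
\end{equation}
The upper bound follows from $\tr P_k(I)\le n4^k$ and the arithmetic-geometric mean inequality. For the lower bound we may assume that $I=\{i\}$. Write $P=P_k(\{i\})$. For each unit vector $u$ there is $a\in A_{i,k}$ with $|\langle a,u\rangle|\ge c2^k$, and $\|a\|_P^2\le d$ by \eqref{e-first}. Hence
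$$
c^24^k\le\langle a,u\rangle^2\le\|a\|_P^2\,(u^\top Pu)\le d\,u^\top Pu .
$$
So every eigenvalue of $P$ is at least $c^24^k/d$, which proves \eqref{e-range}.

Let $F=\sum_{k=0}^\ell f_k$. By \eqref{e-range} and \eqref{e-ell}, any two values of $F$ differ by at most
$$
(\ell+1)d\log(nc^{-2})\le2d\ell^2=\theta n/2 .
$$
Choose a non-empty set $I$ that minimizes $F(I)-\theta\,\#I$, and put $P_k=P_k(I)$. Comparison with $\{1,\ldots,n\}$ gives $\theta(n-\#I)\le\theta n/2$. Thus $\#I\ge n/2\ge2$.

To prove (i), let $i\in I$ and $a\in A_{i,k}$. Put $I'=I\setminus\{i\}$ and $P'=P_k(I')$. Since $P'+aa^\top\in\mathcal M_k(I)$, \eqref{e-first} gives $\tr(P_k^{-1}P')\le d-\|a\|_{P_k}^2$. Applying $\log\mu\le\mu-1$ to the eigenvalues of $P_k^{-1}P'$, which are positive, we obtain $f_k(I')-f_k(I)\le-\|a\|_{P_k}^2$. By the monotonicity of each $f_j$ and the choice of $I$,
$$
\|a\|_{P_k}^2\le f_k(I)-f_k(I')\le F(I)-F(I')\le\theta .
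$$

To prove (ii), let $\mu_1,\ldots,\mu_d>0$ be the eigenvalues of $P_k^{-1/2}P_{k+1}P_k^{-1/2}$. By Sylvester's law of inertia, exactly $m_k$ of them exceed $\Lambda$. Since $P_k\in\mathcal M_{k+1}(I)$, \eqref{e-first} gives $\sum_j\mu_j^{-1}\le d$. As $\log\mu+\mu^{-1}>0$ for all $\mu>0$,
$$
m_k\log\Lambda\le\sum_{j=1}^d(\log\mu_j+\mu_j^{-1})\le f_{k+1}(I)-f_k(I)+d .
$$
Summing over $k$, and using \eqref{e-range} and \eqref{e-ell}, we get
$$
(\log\Lambda)\sum_{k=0}^{\ell-1}m_k\le d\log(nc^{-2}4^\ell)+d\ell\le(3\log2+1)d\ell\le4d\ell .
$$
This proves (ii).
\end{proof}

Fix $I$, $P_k$ and $m_k$ as in Lemma \ref{lem-ellipsoid}. We next select the summands that will supply the segments.

\begin{lem}\label{lem-sample}
There are disjoint sets $G_0,\ldots,G_{\ell-1}\subset I$ with $\sum_k\#G_k\le\#I/2$, and points $a_i\in A_{i,k}$ for $i\in G_k$, such that
$$
M_k:=\sum_{i\in G_k}a_ia_i^\top\succeq\frac{P_k}{16\ell}\qquad(0\le k<\ell).
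$$
\end{lem}

\begin{proof}
Write $P_k=\sum_{i\in I}\int aa^\top\,d\pi_{i,k}(a)$, where $\pi_{i,k}$ is a finitely supported probability measure on $A_{i,k}$. Make the following choice independently for each $i\in I$. Put $i$ into $G_k$ with probability $1/(8\ell)$ for each $0\le k<\ell$, and into none of these sets with probability $7/8$. If $i$ is put into $G_k$, draw $a_i$ according to $\pi_{i,k}$.

By Markov's inequality, the probability that $\sum_k\#G_k>\#I/2$ is at most $1/4$. For fixed $k$, let $X_i=a_ia_i^\top$ if $i\in G_k$, and $X_i=0$ otherwise. Then $X_i\preceq\theta P_k$ by Lemma \ref{lem-ellipsoid}(i), and $\sum_i\mathbb EX_i=P_k/(8\ell)$. By Theorem \ref{thm-Tropp}, the required bound on $M_k$ fails with probability at most
$$
d\exp\Big(-\frac1{64\ell\theta}\Big)=d\exp(-512\Lambda\ell)\le e^{-\ell},
$$
where we used $d\le n\le e^\ell$. Since $1/4+\ell e^{-\ell}<1$, some outcome has all the required properties.
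\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-fill}]
Take $G_k$, $a_i$ and $M_k$ from Lemma \ref{lem-sample}, and put $G_\ell=\emptyset$. Set $p_\ell=1$ and
$$
p_k=\lceil60\sqrt{m_k}/c\rceil\le61\sqrt{m_k}/c\qquad(0\le k<\ell).
$$
The $m_k$ are non-negative integers with sum at most $D$, so $\sum_k\sqrt{m_k}\le\min\{D,\sqrt{\ell D}\}$. Also $D\ge1$, because $\log\Lambda\le\log n\le\ell$. By \eqref{e-hyp},
$$
\sum_{k=0}^\ell p_k\le62c^{-1}\min\{D,\sqrt{\ell D}\}\le n/4\le\#I/2 .
$$
We can therefore choose disjoint sets $H_0,\ldots,H_\ell\subset I\setminus\bigcup_kG_k$ with $\#H_k=p_k$. For $0\le k\le\ell$, define
$$
T_k=\bigoplus_{i\in G_k\cup H_k}A_{i,k},\qquad
C_k=\Big\{\sum_{i\in G_k}t_ia_i:\ |t_i|\le\tfrac12\Big\}+B(0,p_kc2^k),
$$
where $B(0,0)=\{0\}$. Each $C_k$ is compact, convex and symmetric. The set $\conv(A_{i,k})$ contains the segment from $0$ to $a_i$ if $i\in G_k$, and it contains a ball of radius $c2^k$ if $i\in H_k$. Hence there is $u_k\in\R^d$ with
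\begin{equation}\label{e-uk}
u_k+C_k\subset\conv(T_k).
\end{equation}

We claim that
\begin{equation}\label{e-absorb}
\conv(T_{k+1})\subset T_{k+1}+C_k\qquad(0\le k<\ell).
\end{equation}
Put $\sigma=1/(32\sqrt\ell)$. Since $\theta\Lambda=2^{-15}\ell^{-2}$, Lemma \ref{lem-sample} gives $\sigma^2M_k/2\succeq\theta\Lambda P_k$. So $\theta P_{k+1}-\sigma^2M_k/2$ has at most $m_k$ positive eigenvalues. Apply Lemma \ref{lem-rank} with $P=\theta P_{k+1}$, $M=\sigma^2M_k/2$ and $\rho=2^{k+1}$. We obtain an orthogonal projection $\Pi$ of rank at most $m_k$ such that
$$
Q=\sigma^2M_k+8\cdot4^k\,\Pi
$$
is positive definite. By Lemma \ref{lem-ellipsoid}(i), we have $\|a\|_Q\le1$ for all $a\in A_{i,k+1}$ and $i\in I$.

The measure $\gamma_Q$ is the law of $\sigma\sum_{i\in G_k}g_ia_i+g'$. Here the $g_i$ are independent standard normal variables, and $g'$ is an independent centred Gaussian vector with covariance $8\cdot4^k\Pi$. By the Gaussian tail bound and \eqref{e-ell},
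$$
\mathbb P\Big(\max_{i\in G_k}\sigma|g_i|>\frac1{20}\Big)\le2n\exp\Big(-\frac1{800\sigma^2}\Big)\le2ne^{-\ell}\le\frac14 .
$$
If $m_k=0$, then $g'=0$. Otherwise, we have $\mathbb E|g'|^2\le8\cdot4^km_k$ and $p_kc\ge60\sqrt{m_k}$, so Markov's inequality gives
$$
\mathbb P\Big(|g'|>\frac{p_kc2^k}{10}\Big)\le\frac8{36}<\frac14 .
$$
In either case $\gamma_Q(C_k/10)\ge1/2$. Lemma \ref{lem-round}, with $K=C_k/10$, now yields \eqref{e-absorb}.

By \eqref{e-uk} and \eqref{e-absorb}, $u_{k+1}+C_{k+1}\subset T_{k+1}+C_k$ for $0\le k<\ell$. At the two ends we have $C_\ell=B(0,c2^\ell)$ and $u_0+C_0\subset\conv(T_0)\subset B(0,n)$. Putting $u=u_0+\cdots+u_\ell$, we get
\begin{equation}\label{e-final}
B(u,c2^\ell)\subset T_1+\cdots+T_\ell+B(0,n)\subset\bigoplus_{i=1}^nA_{i,\ell}+B(0,n).
\end{equation}
The last inclusion holds because the index sets $G_k\cup H_k$ are disjoint and $0\in A_{i,k}\subset A_{i,\ell}$. Since $u_k\in\conv(T_k)$, the same disjointness gives $|u|\le n2^\ell$.

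Finally, let $s=\sum_ix_i$ and $y=s+(r/n)u$. Then $|y-s|\le2^\ell r$. Multiplying \eqref{e-final} by $r/n$ and translating by $s$, we obtain
$$
B\big(y,(c2^\ell/n)\,r\big)\subset\bigoplus_{i=1}^nE_i+B(0,r).
$$
This holds for all $x_i\in E_i$ and all $0<r\le n2^{-\ell}\min_i\diam(E_i)$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
First we show that \eqref{e-hyp} implies $N(d,c)\le2n$. Put $R=c2^\ell/n$, $\beta=2^\ell$ and $\lambda=2/R$. By \eqref{e-ell}, we have $\lambda<1$ and
$$
1+\beta\lambda^2=1+\frac{4n^2}{c^22^\ell}\le2=R\lambda .
$$
So Proposition \ref{prop-fill} and Lemma \ref{lem-chain}, with $q=2$, give the assertion.

Now let $d\le c^{-2+\epsilon}$. Then $\Psi(d,c)=c^{-1}\min\{d,\sqrt{dL}\}$. Take $n=\lceil2^{15}\epsilon^{-1}\Psi(d,c)\rceil$, so that
$$
\frac nd\ge\frac1{c\sqrt d}\ge c^{-\epsilon/2},\qquad n\le2^{15}\epsilon^{-1}\sqrt L\,c^{-2}+1 .
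$$
By \eqref{e-def}, and because $(\log2)/2>1/4$, there is $c_\epsilon>0$ depending only on $\epsilon$ such that for $c\le c_\epsilon$,
$$
\ell\le7L,\qquad\log\Lambda\ge\epsilon L/4\ge1 .
$$
For such $c$ we have $D\le112d/\epsilon$, and hence
$$
2^8c^{-1}\min\{D,\sqrt{\ell D}\}\le2^8\cdot112\,\epsilon^{-1}\Psi(d,c)\le n .
$$
Thus \eqref{e-hyp} holds, and $N(d,c)\le2n\le2^{17}\epsilon^{-1}\Psi(d,c)$. For $c>c_\epsilon$, Theorem \ref{thm-upper} bounds $N(d,c)$ in terms of $\epsilon$ alone, while $\Psi(d,c)\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
We have $\Psi(d,c)=c^{-2}L$ if $d\ge c^{-2}L$, and $\Psi(d,c)=d/c$ if $d\le L$. So all the lower bounds follow from Theorem \ref{thm-lower}. The upper bound in (i) follows from Theorem \ref{thm-upper}.

If $d\le1/c$, the upper bounds in (ii) and (iii) follow from Theorem \ref{thm-sharp} with $\epsilon=1$. If $d>1/c$, then $L\lesssim\sqrt d$, and Theorem \ref{thm-upper} gives
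$$
N(d,c)\lesssim c^{-1}\min\{L\sqrt d,\ L/c\}\lesssim\min\{d/c,\ \sqrt L\,\Psi(d,c)\}.
$$
This completes the proof.
\end{proof}

\section{Final remarks and questions}\label{S7}

Let $E\subset\R^d$ be a self-similar set with smallest contraction ratio $\rho_{\min}$, and suppose that $\conv(E)$ contains a ball of radius $r_0$. The proof of \cite[Lemma 3.5]{FW} shows that $\tau(E)\ge\rho_{\min}r_0/\diam(E)$. By Corollary \ref{cor-main}(ii), there is an absolute constant $C$ such that $\oplus_nE$ has non-empty interior for
$$
n\ge\frac{Cd\,\diam(E)}{\rho_{\min}\,r_0}.
$$
A bound linear in $1/\rho_{\min}$ was obtained in \cite[Theorem 7.1]{FW} for rotation-free systems, with the stronger conclusion that $\oplus_nE$ is convex. The bound above allows arbitrary rotations and does not depend on the number of maps.

We close with two questions.

\medskip
\noindent{\bf Open Question 1}. Is $N(d,c)\asymp\Psi(d,c)$ for all $d$ and $c$? For $d$ close to $c^{-2}$, our results place $N(d,c)$ between constant multiples of $c^{-2}\sqrt L$ and $c^{-2}L$. The argument of Section \ref{S6} loses its sharpness there, because $\Lambda$ is no longer a positive power of $1/c$.

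\medskip
\noindent{\bf Open Question 2}. Is there an absolute constant $C$ such that a sum of compact sets $E_i\subset\R^d$ of positive diameter has non-empty interior whenever $\sum_i\tau(E_i)\ge Cd$? This would extend the theorem of Astels to $\R^d$. Corollary \ref{cor-main}(ii) gives a positive answer when the thicknesses are within a fixed factor of one another.

\end{document}
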